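\documentclass[a4paper,10pt]{article}

\usepackage{amssymb,amsmath}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newenvironment{proof}[1][Proof]{\smallskip\par\noindent\emph{#1. }\ignorespaces}
 {\hfill$\Box$\smallskip\par}

\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Cl}{\mathbb{C}}
\newcommand{\Zl}{\mathbb{Z}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Om}{\Omega}
\newcommand{\Hti}{\widetilde{H}}
\newcommand{\Oti}{\tilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}

\numberwithin{equation}{section}

\title{Modular nuclearity of Hadamard states:\\A short microlocal proof}
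\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The modular $\ell^p$-condition is a nuclearity requirement on the states of a quantum field theory which can be formulated on any globally hyperbolic spacetime. Lechner and Sanders proved it for all quasi-free Hadamard states of a free scalar field, using a spacetime deformation, estimates on Laplace-Beltrami operators, and local quasi-equivalence.

We give a short proof of their theorem which needs none of these tools. By the Hadamard condition and the Cauchy-Schwarz inequality, the fourth root of the modular operator turns the vector-valued distribution $\phi(x)\Om$ into a smooth function. A Fourier series converts this fact into a one-particle estimate, and a Gaussian integral lifts that estimate to Fock space.
\end{abstract}

\section{Introduction}\label{Sec_Intro}

An algebra of quantum observables carries far more states than can occur in nature, and a quantum field theory must say which of them are to be kept. In Minkowski space one can appeal to the energy for this purpose. The nuclearity condition of Buchholz and Wichmann \cite{BW}, for instance, limits the number of local excitations of the vacuum at a given energy. A curved spacetime usually has no Hamiltonian. For free fields the accepted substitute is the Hadamard condition \cite{KayWald}, which Radzikowski \cite{Radzikowski} recognized as a positivity condition on the high frequencies in the two-point distribution.

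A second substitute was found by Buchholz, D'Antoni and Longo \cite{BDL1,BDL2}, who replaced the Hamiltonian by the modular operator $\Delta$ of a local algebra. Their condition concerns the maps
\begin{equation}\label{eq:intro}
 A\longmapsto\Delta^{\alpha}A\Om\,,\qquad 0<\alpha<\tfrac12\,,
\end{equation}
where $\Om$ represents the state and $A$ is localized in a smaller region. Lechner and Sanders \cite{LS} introduced a generally covariant version, the modular $\ell^p$-condition, which asks that the approximation numbers of these maps be $p$-summable for every $p>0$. Conditions of this kind lead to statistical independence of separated regions \cite{BDL1} and to bounds on their entanglement \cite{HollandsSanders,PanebiancoWegener}.

\medskip

The main theorem of \cite{LS} connects the two approaches: quasi-free Hadamard states of a free scalar field satisfy the modular $\ell^p$-condition. The proof given there, which is the only one we are aware of, has four stages. The spacetime is deformed to an ultra-static one, using a monotonicity property of modular operators derived from L\"owner's theorem. The ultra-static ground state is treated by long range estimates on powers of the Laplace-Beltrami operator, based on \cite{CGT,Verch93}. Other Hadamard states are compared with the ground state by means of Verch's work on local quasi-equivalence and factoriality \cite{Verch94}. Finally, the one-particle result is second quantized by doubling the Hilbert space and extending the estimates of \cite{BW,BJ}.

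In this article we work directly with the given state on the given spacetime. The main idea is contained in the inequality
\begin{equation}\label{eq:idea}
 \|\Delta^{1/4}\phi(f)\Om\|^2\le\|\phi(f)\Om\|\,\|\phi(\bar f)\Om\|
\end{equation}
for the smeared field $\phi(f)$. Let $f$ be a localized plane wave of high frequency. Then $f$ and $\bar f$ oscillate in opposite directions, so the Hadamard condition makes one factor on the right decay rapidly, while the other grows at most polynomially. The left-hand side therefore decays rapidly in \emph{all} directions. This observation takes the place of the first three stages, and a Gaussian integral takes the place of the fourth.

The individual tools are known. The description of Hadamard states by the vector-valued distribution $f\mapsto\phi(f)\Om$ is due to Strohmaier, Verch and Wollenberg \cite{SVW}. Expansions whose coefficients are values of the symplectic form were used by Verch \cite{Verch94} for the difference of two Hadamard two-point distributions. The reduction to a one-particle problem follows the plan of \cite{BW,BJ,LS}, and we carry it out with Wick symbols \cite{Berezin} and Bargmann's integral \cite{Bargmann}. No result of \cite{LS} is assumed. Besides textbook analysis and the basic theory of the Klein-Gordon equation, we rely on the microlocal form of the Hadamard condition and on the classical fact that modular operators on Fock space are second quantized \cite{EO}.

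\medskip

Section~\ref{Sec_Condition} recalls the modular $\ell^p$-condition and reduces it to the exponent $\alpha=\frac14$. In Section~\ref{Sec_Second} we reduce it further to the one-particle space. Section~\ref{Sec_Field} contains the one-particle estimate and the proof of the main result (Thm.~\ref{Thm_main}), and Section~\ref{Sec_Discussion} adds some comments.

\section{The modular $\ell^p$-condition}\label{Sec_Condition}

We begin with the definitions of \cite[Sect.~2.1]{LS}, and then show that one exponent in \eqref{eq:intro} controls all the others. Scalar products are linear in their second argument.

\subsection{Statement of the condition}

For a bounded linear map $\Xi$ between Banach spaces and $n\ge0$, let $a_n(\Xi)$ be the distance in operator norm from $\Xi$ to the maps of rank at most $n$. One calls $\Xi$ an $\ell^p$ map if
\[
 \|\Xi\|_p:=\Big(\sum_{n=0}^\infty a_n(\Xi)^p\Big)^{1/p}<\infty\,,
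\]
and of \emph{type $s$} if it is $\ell^p$ for every $p>0$ \cite{Pietsch}. Since the $a_n(\Xi)$ are non-increasing, type $s$ means that $a_n(\Xi)=O(n^{-N})$ for every $N$. We use the same terms for real linear maps, with rank taken over $\Rl$. For a compact operator between Hilbert spaces, the $a_n$ are the singular values.

Let $\M$ be a von Neumann algebra with a cyclic unit vector $\Om$, and let $Q\in\M$ project onto the closure of $\M'\Om$. On the range of $Q$, the vector $\Om$ is cyclic and separating for $Q\M Q$. By the \emph{modular operator} $\Delta$ of $(\M,\Om)$ we mean that of $(Q\M Q,\Om)$, extended by zero on the kernel of $Q$. For $A\in\M$ we have $\|\Delta^{1/2}A\Om\|=\|QA^*\Om\|$, and hence
\begin{equation}\label{eq:graph}
 \|(1+\Delta)^{1/2}A\Om\|^2\le\|A\Om\|^2+\|A^*\Om\|^2\le2\|A\|^2\,.
\end{equation}
Given a von Neumann subalgebra $\widetilde\M\subset\M$ and $0<\alpha<\frac12$, we set
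\begin{equation}\label{eq:Xi}
 \Xi^{(\alpha)}(A):=\Delta^\alpha A\Om\,,\qquad A\in\widetilde\M\,.
\end{equation}
By \eqref{eq:graph}, this map is bounded, and it is continuous from the strong$^*$ operator topology to the norm topology.

Now consider a theory with local $C^*$-algebras $\mathcal A(O)$ on a globally hyperbolic spacetime $M$. An inclusion $O\subset M$ is called \emph{compact} if $O$ is open, causally convex and relatively compact in $M$, with non-empty causal complement.

\begin{definition}[\cite{LS}]\label{Def_lp}
A state $\omega$ on $\mathcal A(M)$ satisfies the \emph{modular $\ell^p$-condition} if the following holds for all compact inclusions $O\subset M$ and $\Oti\subset O$. In the GNS representation $\pi$ of the restriction of $\omega$ to $\mathcal A(O)$, the maps \eqref{eq:Xi} defined by $\M=\pi(\mathcal A(O))''$, $\widetilde\M=\pi(\mathcal A(\Oti))''$ and the GNS vector are $\ell^p$ for all $p>0$ and all $\alpha\in(0,\frac12)$.
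\end{definition}

\subsection{Independence of the exponent}

Comparisons between different exponents go back to \cite{BDL1}. The version we need is elementary.

\begin{lemma}\label{Lem_exponent}
If $\Xi^{(1/4)}$ is of type $s$, then so is $\Xi^{(\alpha)}$ for every $\alpha\in(0,\frac12)$.
\end{lemma}
\begin{proof}
Put $\beta:=\min\{\alpha,\frac12-\alpha\}$. For $R\ge1$, let $\Pi$ be the spectral projection of $\Delta$ for $[R^{-1},R]$. For $\lambda\ge0$ outside this interval we have $\lambda^{2\alpha}\le R^{-2\beta}(1+\lambda)$, so \eqref{eq:graph} gives $\|(1-\Pi)\Xi^{(\alpha)}\|\le\sqrt2\,R^{-\beta}$. Moreover, $\Pi\,\Xi^{(\alpha)}=(\Delta^{\alpha-1/4}\Pi)\,\Xi^{(1/4)}$, and the operator in brackets has norm at most $R^{1/4}$. Thus
\[
 a_n(\Xi^{(\alpha)})\le R^{1/4}a_n(\Xi^{(1/4)})+\sqrt2\,R^{-\beta}\,.
\]
The choice $R=n^{N/\beta}$ yields $a_n(\Xi^{(\alpha)})=O(n^{-N})$ for any $N>0$.
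\end{proof}

\section{$\ell^p$-estimates and second quantization}\label{Sec_Second}

In this section we pass from the one-particle space to Fock space. We first prove an abstract estimate and then apply it to modular operators.

\subsection{A Gaussian estimate on Bose Fock space}

Let $\F(\Hil)$ be the Bose Fock space over a complex Hilbert space $\Hil$. The exponential vectors $\eps(\xi):=\bigoplus_n(n!)^{-1/2}\xi^{\otimes n}$ satisfy $\langle\eps(\xi),\eps(\eta)\rangle=e^{\langle\xi,\eta\rangle}$, and $\Om:=\eps(0)$ is the vacuum. The second quantization $\Gamma(X)$ of a self-adjoint operator $X$ maps $\eps(\xi)$ to $\eps(X\xi)$ for $\xi\in\dom X$. The unitary Weyl operators act by
\begin{equation}\label{eq:Weyl}
 W(h)\eps(\eta)=e^{-\frac12\|h\|^2+i\langle h,\eta\rangle}\,\eps(\eta+ih)\,,\qquad h,\eta\in\Hil\,.
\end{equation}
They depend strongly continuously on $h$ and obey $W(h)W(h')=e^{-i\im\langle h,h'\rangle}W(h+h')$. For a closed real subspace $H\subset\Hil$ we write $\M(H):=\{W(h):h\in H\}''$. Real linear maps are always understood with respect to the real scalar product $\re\langle\,\cdot\,,\,\cdot\,\rangle$.

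\begin{theorem}\label{Thm_Gauss}
Let $\Hti\subset\Hil$ be a closed real subspace, and let $T:\Hti\to\Hil$ be a real linear map of type $s$ such that $\|T\|<1$ and $\langle Th,Th'\rangle\in\Rl$ for all $h,h'\in\Hti$. Let $\Xi:\M(\Hti)\to\F(\Hil)$ be a linear map which is continuous from the strong$^*$ topology to the norm topology and satisfies
\[
 \Xi(W(h))=e^{-\frac12\|h\|^2}\eps(iTh)\,,\qquad h\in\Hti\,.
\]
Then $\Xi$ is of type $s$. In terms of the non-zero singular values $t_j$ of $T$,
\begin{equation}\label{eq:bound}
 \|\Xi\|_p\le\prod_j(1-t_j)^{-1/4}\,(1-t_j^{p/2})^{-1/p}<\infty\,,\qquad p>0\,.
\end{equation}
\end{theorem}
\begin{proof}
The singular value decomposition of $T$ reads
\[
 Th=\sum_jt_j\,x_j(h)\,b_j\,,\qquad x_j(h):=\re\langle e_j,h\rangle\,,
\]
with real-orthonormal families $e_j\in\Hti$ and $b_j=t_j^{-1}Te_j\in\Hil$. The $b_j$ have real scalar products by assumption, so they are orthonormal in the complex sense. We factor $T=DS$, where
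\[
 Sh:=\sum_jt_j^{1/2}x_j(h)\,b_j\,,\qquad D:=\sum_jt_j^{1/2}\langle b_j,\,\cdot\,\rangle\,b_j\,.
\]
Consider a finite sum $A=\sum_m\lambda_mW(h_m)$ with $h_m\in\Hti$, and put $\gamma_m:=\lambda_me^{-\frac12\|h_m\|^2}$. Then $\Xi(A)=\Gamma(D)\Psi$ with $\Psi:=\sum_m\gamma_m\eps(iSh_m)$. We claim that
\begin{equation}\label{eq:claim}
 \|\Psi\|\le C\|A\|\,,\qquad C:=\prod_j(1-t_j)^{-1/4}\,.
\end{equation}

For $z\in\Cl^r$, define $\xi:=\frac12\sum_{j\le r}t_j^{1/2}\bar z_je_j$ and $\eta:=\frac12\sum_{j\le r}t_j^{1/2}z_je_j$. Then $\langle\xi,h\rangle+\langle h,\eta\rangle=\sum_{j\le r}t_j^{1/2}z_jx_j(h)$, and \eqref{eq:Weyl} gives
\[
 F(z):=e^{-\langle\xi,\eta\rangle}\langle\eps(\xi),A\,\eps(\eta)\rangle
 =\sum_m\gamma_m\exp\Big(i\sum_{j\le r}t_j^{1/2}z_jx_j(h_m)\Big)\,.
\]
Since $\eta-\xi=i\sum_{j\le r}t_j^{1/2}(\im z_j)e_j$, the first expression for $F$ shows that
\[
 |F(z)|^2\le\|A\|^2e^{\|\eta-\xi\|^2}=\|A\|^2\exp\Big(\sum_{j\le r}t_j(\im z_j)^2\Big)\,.
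\]
We integrate this inequality against $d\mu(z)=\pi^{-r}e^{-|z|^2}d^{2r}z$. On the left we insert the second expression for $F$ and use $\int\overline{e^{iz\cdot x}}\,e^{iz\cdot y}\,d\mu(z)=e^{x\cdot y}$ for $x,y\in\Rl^r$. The result is
\[
 \sum_{l,m}\bar\gamma_l\gamma_m\exp\Big(\sum_{j\le r}t_j\,x_j(h_l)\,x_j(h_m)\Big)
 \le\|A\|^2\prod_{j\le r}(1-t_j)^{-1/2}\,.
\]
As $r$ increases to include all the $t_j$, the left-hand side tends to $\|\Psi\|^2$. This proves \eqref{eq:claim}.

The operator $\Gamma(D)$ is diagonal in an occupation number basis. Its non-zero eigenvalues are the products $\prod_jt_j^{\nu_j/2}$, where $(\nu_j)$ runs through the finitely supported sequences of non-negative integers. List them as $\tau_0\ge\tau_1\ge\dots$, followed by zeros if the list is finite. Then
\[
 \sum_n\tau_n^p=\prod_j(1-t_j^{p/2})^{-1}\,.
\]
This product and $C$ are finite, because the $t_j$ are less than one and decay rapidly. If $\Pi_n$ projects onto the first $n$ eigenvectors, \eqref{eq:claim} implies
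\[
 \|(1-\Pi_n)\Xi(A)\|\le C\tau_n\|A\|\,.
\]
The finite sums $A$ form a $^*$-algebra, whose unit ball is strong$^*$ dense in that of $\M(\Hti)$ by Kaplansky's theorem \cite[Thm.~II.4.8]{Takesaki}. The last inequality therefore holds on all of $\M(\Hti)$. Hence $a_n(\Xi)\le C\tau_n$, which gives \eqref{eq:bound}.
\end{proof}

\subsection{Application to modular operators}

Let $H\subset\Hil$ be a closed real subspace with $H+iH$ dense. Then $\Om$ is cyclic for $\M(H)$ \cite{Araki}. One calls $H$ \emph{standard} if also $H\cap iH=\{0\}$. In that case the map $h+ih'\mapsto h-ih'$ on $H+iH$ is closed, and has a polar decomposition $J\delta^{1/2}$ with an anti-unitary involution $J$. Furthermore, $\Om$ is separating for $\M(H)$, and the modular operator is $\Gamma(\delta)$ \cite{EO,LRT}. A familiar splitting \cite{LRT}, also used in \cite{LS}, extends this to the general case.

\begin{lemma}\label{Lem_delta}
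Let $H+iH$ be dense. The modular operator of $(\M(H),\Om)$ is $\Delta=\Gamma(\delta)$, for a self-adjoint operator $\delta\ge0$ with $H\subset\dom\delta^{1/2}$. For all $h,h'\in H$,
\begin{equation}\label{eq:delta}
 \|\delta^{1/2}(h+ih')\|\le\|h-ih'\|\,,\qquad\langle h,\delta^{1/2}h'\rangle\in\Rl\,.
\end{equation}
\end{lemma}
\begin{proof}
If $H$ is standard, then $\delta^{1/2}(h+ih')=J(h-ih')$, which gives the inequality. Also $\langle h,\delta^{1/2}h'\rangle=\langle h,Jh'\rangle=\langle h',Jh\rangle=\langle h',\delta^{1/2}h\rangle$, and this number is real because $\delta^{1/2}$ is symmetric.

In general, put $\Hil_0:=H\cap iH$ and $\Hil_1:=\Hil_0^\perp$. Then $H=\Hil_0\oplus H_1$, where $H_1:=H\cap\Hil_1$ is standard in $\Hil_1$. Let $\delta_1$ be the corresponding operator. On $\F(\Hil)=\F(\Hil_0)\otimes\F(\Hil_1)$ we have $\M(H)=\mathcal B(\F(\Hil_0))\otimes\M(H_1)$, by irreducibility of the Fock representation. Hence $Q=\Gamma(0)\otimes1$, where $\Gamma(0)$ is the projection onto the vacuum of $\F(\Hil_0)$. It follows that $\Delta=\Gamma(0)\otimes\Gamma(\delta_1)=\Gamma(0\oplus\delta_1)$, and $\delta:=0\oplus\delta_1$ inherits \eqref{eq:delta} from $\delta_1$.
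\end{proof}

We denote by $H^\circ:=\{\xi\in\Hil:\im\langle h,\xi\rangle=0\text{ for all }h\in H\}$ the symplectic complement of $H$.

\begin{theorem}\label{Thm_modular}
Let $\Hti\subset H\subset\Hil$ be closed real subspaces with $H+iH$ dense. Suppose that $T:=\delta^{1/4}|_{\Hti}$ is of type $s$ and vanishes on $\Hti\cap H^\circ$. Then the maps $\Xi^{(\alpha)}$ of the inclusion $\M(\Hti)\subset\M(H)$ are of type $s$ for all $\alpha\in(0,\frac12)$.
\end{theorem}
\begin{proof}
By \eqref{eq:delta}, the numbers $\langle Th,Th'\rangle=\langle h,\delta^{1/2}h'\rangle$ are real, and
\[
 \|Th\|^2=\langle h,\delta^{1/2}h\rangle\le\|h\|\,\|\delta^{1/2}h\|\le\|h\|^2\,.
\]
Suppose that $\|T\|=1$. As $T$ is compact, equality then holds throughout for some unit vector $h\in\Hti$, which forces $\delta^{1/2}h=h$. Thus $\langle h',h\rangle=\langle h',\delta^{1/2}h\rangle$ is real for all $h'\in H$, that is, $h\in H^\circ$. But then $Th=0$, a contradiction. So $\|T\|<1$.

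Lemma~\ref{Lem_delta} and \eqref{eq:Weyl} give $\Delta^{1/4}W(h)\Om=e^{-\frac12\|h\|^2}\eps(iTh)$ for $h\in\Hti$. Theorem~\ref{Thm_Gauss} therefore applies to $\Xi^{(1/4)}$, and Lemma~\ref{Lem_exponent} covers the remaining exponents.
\end{proof}

\section{The modular $\ell^p$-condition for the Klein-Gordon field}\label{Sec_Field}

Let $M$ be a globally hyperbolic spacetime of dimension $d$, and let $P=\Box+\mathcal V$ with an arbitrary smooth real function $\mathcal V$. This includes all masses and curvature couplings. The operator $P$ is formally symmetric and has unique Green operators $E^\pm$, with $PE^\pm f=f=E^\pm Pf$ and $\operatorname{supp}E^\pm f\subset J^\pm(\operatorname{supp}f)$ for $f\in C_0^\infty(M)$ \cite{BGP}. We write $E:=E^+-E^-$ and $E(f,g):=\int f\,Eg\,d\vol$.

The Weyl algebra $\W(M)$ is generated by unitaries $w(f)$, for real test functions $f$, subject to $w(Pf)=1$ and $w(f)w(g)=e^{-\frac i2E(f,g)}w(f+g)$. The local algebra $\W(O)$ is generated by those with $f$ supported in $O$ \cite{Dimock}. A quasi-free Hadamard state has the form $\omega(w(f))=e^{-\frac12\omega_2(f,f)}$. Here $\omega_2\in\mathcal D'(M\times M)$ is of positive type, solves the field equation in both arguments, and satisfies $\omega_2(f,g)-\omega_2(g,f)=iE(f,g)$. Of the Hadamard condition, in its microlocal form \cite{Radzikowski,SahlmannVerch}, we need only the inclusion
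\begin{equation}\label{eq:WF}
 WF(\omega_2)\subset\mathcal N^+\times\mathcal N^-\,,
\end{equation}
where $\mathcal N^\pm$ are the two time orientations of the bundle of non-zero null covectors. It will not matter which is which.

\begin{theorem}\label{Thm_main}
Let $M$ be globally hyperbolic and let $\mathcal V$ be smooth and real. Then the modular $\ell^p$-condition holds for all quasi-free Hadamard states on $\W(M)$.
\end{theorem}

The region $O$ in Definition~\ref{Def_lp} is itself globally hyperbolic, its Green operators are the restrictions of those of $M$, and $\omega$ restricts to a quasi-free Hadamard state on $\W(O)$. We may therefore rename $O$ as $M$. For the rest of this section, $\Delta$ is the modular operator of the whole algebra $\pi(\W(M))''$, and $\Oti$ is an open set with compact closure in $M$.

\subsection{The modular operator and the two-point distribution}

Let $\Hil$ be the Hilbert space obtained from the complex test functions and the form $\omega_2(\bar f,g)$ by dividing out null vectors and completing. The canonical map $K:C_0^\infty(M)\to\Hil$ is complex linear and has dense range. It is continuous, because $\omega_2$ is a distribution, and it satisfies $KP=0$ and
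\begin{equation}\label{eq:CCR}
 E(f,g)=2\im\langle Kf,Kg\rangle\qquad\text{for real }f,g\,.
\end{equation}
Let $H$ and $\Hti$ be the closures of the images under $K$ of the real test functions on $M$ and on $\Oti$, respectively. Then $H+iH$ is dense, so $\pi(w(f)):=W(Kf)$ is the GNS representation of $\omega$, with cyclic vector $\Om\in\F(\Hil)$. By the strong continuity of $W$,
\[
 \pi(\W(M))''=\M(H)\,,\qquad\pi(\W(\Oti))''=\M(\Hti)\,.
\]

Let $\delta$ be the operator of Lemma~\ref{Lem_delta}. Splitting $f$ into real and imaginary parts, we find $\|\delta^{1/2}Kf\|\le\|K\bar f\|$ from \eqref{eq:delta}, and hence
\begin{equation}\label{eq:mean}
 \|\delta^{1/4}Kf\|^2=\langle Kf,\delta^{1/2}Kf\rangle\le\|Kf\|\,\|K\bar f\|\,.
\end{equation}
This is \eqref{eq:idea}, since $Kf=\phi(f)\Om$. In particular, $\delta^{1/4}K$ is continuous on $C_0^\infty(M)$.

We call a chart $U$ \emph{admissible} if it is connected, its coordinates $(x^0,\dots,x^{d-1})$ take values in $(-\pi,\pi)^d$, and $\partial_0$ is timelike throughout $U$. Every point lies in such a chart.

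\begin{proposition}\label{Prop_decay}
Let $U$ be an admissible chart, let $\chi\in C_0^\infty(U)$ be real, and put $f_k(x):=\chi(x)e^{ik\cdot x}$ for $k\in\Rl^d$. Then $\|\delta^{1/4}Kf_k\|=O(|k|^{-N})$ as $|k|\to\infty$, for every $N$.
\end{proposition}
\begin{proof}
View $u:=(\chi\otimes\chi)\omega_2$ as a compactly supported distribution on $\Rl^{2d}$. Since $\bar f_k=f_{-k}$,
\[
 \|Kf_k\|^2=\omega_2(f_{-k},f_k)=\hat u(k,-k)\,,
\]
and this is polynomially bounded in $k$. Because $\partial_0$ is timelike, the zeroth component of the covectors in $\mathcal N^+$ over $U$ is non-zero and has a fixed sign, say positive. By \eqref{eq:WF}, no covector of $WF(u)$ lies in the closed cone $\{(k,-k):k_0\le0\}$. The Fourier transform of a compactly supported distribution decays rapidly on any such cone \cite[Prop.~8.1.3]{Hormander}. Thus $\|Kf_k\|$ decays rapidly on the half-space $k_0\le0$. For every $k$, either $k$ or $-k$ lies in this half-space. The product $\|Kf_k\|\,\|Kf_{-k}\|$ therefore decays rapidly on all of $\Rl^d$, and the claim follows from \eqref{eq:mean}.
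\end{proof}

\subsection{The modular operator and the symplectic form}

It remains to estimate $\delta^{1/4}h$ in terms of the Hilbert space norm of $h\in\Hti$. For this we replace $h=Kf$ by an equivalent test function whose Fourier coefficients are values of the symplectic form. The replacement is the one commonly used to prove the time-slice property, cf.~\cite{Dimock}.

\begin{proposition}\label{Prop_expansion}
There are vectors $h_{a,k}\in H$ and $v_{a,k}\in\Hil$, where $a$ runs through a finite set and $k$ through $\Zl^d$, such that $\|h_{a,k}\|\,\|v_{a,k}\|=O(|k|^{-N})$ for every $N$, and
\begin{equation}\label{eq:expansion}
 \delta^{1/4}h=\sum_{a,k}\im\langle h_{a,k},h\rangle\,v_{a,k}\qquad\text{for all }h\in\Hti\,.
\end{equation}
\end{proposition}
\begin{proof}
Choose a smooth time function $t:M\to\Rl$ whose level sets are Cauchy surfaces \cite{BernalSanchez}, and a smooth real function $\theta$ with $\theta=0$ for $t\le-1$ and $\theta=1$ for $t\ge1$. If $Z$ is the closure of $\Oti$, the set
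\[
 L:=\big(J^+(Z)\cap\{t\le1\}\big)\cup\big(J^-(Z)\cap\{t\ge-1\}\big)
\]
is compact \cite[App.~A.5]{BGP} and contains $Z$. For real $f\in C_0^\infty(\Oti)$, the function $g:=(1-\theta)E^+f+\theta E^-f=E^+f-\theta Ef$ is supported in $L$. Since $PEf=0$, we have
\[
 f':=[P,\theta]Ef=f-Pg\,.
\]
Thus $f'$ is supported in $L$, and $Kf'=Kf$.

Cover $L$ by finitely many admissible charts $U_a$, and choose real $\chi_a\in C_0^\infty(U_a)$ with $\sum_a\chi_a^2=1$ on $L$. On $U_a$, define the smooth function $\rho_a$ by $\rho_a\,d\vol=(2\pi)^{-d}d^dx$. The real functions $c_k(x):=\cos(k\cdot x)+\sin(k\cdot x)$, $k\in\Zl^d$, form an orthonormal basis of $L^2((-\pi,\pi)^d,(2\pi)^{-d}d^dx)$. Expanding the smooth functions $\chi_af'$ in this basis, multiplying by $\chi_a$ and summing over $a$, we obtain
\begin{equation}\label{eq:Fourier}
 f'=\sum_{a,k}\Big(\int\rho_a\chi_ac_k\,f'\,d\vol\Big)\,\chi_ac_k\,,
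\end{equation}
with convergence in $C_0^\infty(M)$. The differential operator $[P,\theta]$ is real and formally anti-symmetric. By \eqref{eq:CCR}, the integral in \eqref{eq:Fourier} therefore equals
\[
 E(g_{a,k},f)=2\im\langle Kg_{a,k},Kf\rangle\,,\qquad g_{a,k}:=-[P,\theta](\rho_a\chi_ac_k)\,.
\]
Applying $\delta^{1/4}K$ to \eqref{eq:Fourier} gives \eqref{eq:expansion} for $h=Kf$, with
\[
 h_{a,k}:=2Kg_{a,k}\,,\qquad v_{a,k}:=\delta^{1/4}K(\chi_ac_k)\,.
\]
These vectors do not depend on $f$. The $g_{a,k}$ are real, they are supported in a fixed compact set, and each of their derivatives is polynomially bounded in $k$. Hence $h_{a,k}\in H$, and $\|h_{a,k}\|$ is polynomially bounded. As $c_k=\frac{1-i}2e^{ik\cdot x}+\frac{1+i}2e^{-ik\cdot x}$, Proposition~\ref{Prop_decay} shows that $\|v_{a,k}\|$ decays rapidly. Both sides of \eqref{eq:expansion} are then bounded real linear functions of $h\in\Hti$, the left one by \eqref{eq:delta}, so the identity extends to all of $\Hti$.
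\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_main}]
Let $T:=\delta^{1/4}|_{\Hti}$. The terms of \eqref{eq:expansion} with $|k|\le R$ define a map of real rank $O(R^d)$, and the remainder has norm $O(R^{-N})$ for every $N$. Hence $T$ is of type $s$. If $h\in\Hti\cap H^\circ$, then every coefficient in \eqref{eq:expansion} vanishes, so $Th=0$. By Theorem~\ref{Thm_modular}, the maps $\Xi^{(\alpha)}$ are $\ell^p$ for all $p>0$ and all $\alpha\in(0,\frac12)$.
\end{proof}

\section{Discussion}\label{Sec_Discussion}

The proof separates the roles of the state and of the dynamics. The Hadamard condition enters only through Proposition~\ref{Prop_decay}, which says, by Fourier inversion, that $\Delta^{1/4}\phi(x)\Om$ is a smooth function of $x$. The field equation enters through Proposition~\ref{Prop_expansion}. That one expansion yields both the decay of the singular values and the strict bound $\|T\|<1$, so we never need to know whether the local algebras are factors.

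The only property of the regions that we used is that $\Oti$ has compact closure in the globally hyperbolic region $O$. Neither the relative compactness of $O$ nor the existence of causal complements plays a role, and no regularity of the boundaries is required. For $\alpha=\frac14$, formula \eqref{eq:bound} bounds every $\ell^p$-quasi-norm by a product over one-particle singular values.

We have not estimated how these singular values depend on the geometry. Doing so would require uniform control of the constants in Proposition~\ref{Prop_decay}, together with a lower bound on $1-\|T\|$ in place of the compactness argument in Theorem~\ref{Thm_modular}. Our use of second quantization also confines the argument, like that of \cite{LS}, to quasi-free states.

\end{document}
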